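\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand\qedsymbol{$\bowtie$}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\bw{\mathbf{w}}
\newcommand\cE{\mathcal{E}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}

\title{Chaotic vector fields in real and complex time:\\ entropy, transience, and infinite branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Solutions of chaotic differential equations have long been expected to possess infinitely many sheets, or natural boundaries, in complex time. We prove a precise form of this expectation for all polynomial or entire vector fields on $\C^N$. Suppose the real-time flow has positive entropy on some compact invariant set. Then Lebesgue almost every solution, anywhere in real or complex phase space, either has infinitely many sheets, or else is singular on a set of times of positive logarithmic capacity. No change of the time variable removes this behavior.

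\smallskip\noindent
The source of the dichotomy is an inequality which holds without any assumption on singularities or branching. Each complex orbit is a Riemann surface. Let $\ell$ be the speed at which the real-time orbit travels on that surface, in the Green metric defined by Brownian motion. For any compactly supported ergodic measure with entropy $h$ and $k$ positive Lyapunov exponents we show
\begin{equation*}
h\ \le\ 2k\,\ell\,. \tag{*}
\end{equation*}
In particular, chaos forces almost all complex orbits to carry Green functions. A quadratic system on $\C^3$ shows that (*) is sharp up to at most a factor of two, and that the second alternative of the dichotomy is needed. Positive capacity cannot be improved to any fixed positive Hausdorff dimension.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{Int}

\subsection{Motivation}\label{Mot}

What does chaos look like in complex time?

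Scalar polynomial ODEs $\dot w=f(w)$ are not chaotic, and Fiedler \cite{Fie24} has described their solutions in detail. The complex orbit is a punctured sphere. For quadratic $f$, blow-up is a pole, which a detour through complex time can bypass in the manner of Masuda \cite{Mas84}. For higher degrees, blow-up is a branch point. In higher dimensions, homoclinic orbits with real, semisimple, nonresonant spectrum are known to run into singularities at complex times \cite{Fie23}. Both papers point to Shilnikov's homoclinic loops, a basic mechanism for chaos, as an open case.

Behind these questions stands a principle which goes back to Kovalevskaya's work on the heavy top: solutions which are simple in complex time should be simple in real time. Numerical experiments have suggested what ``simple'' should mean. Chaotic systems exhibit natural boundaries \cite{CTW82}, or solutions with infinitely many sheets even though each branch point has finite order \cite{BDP91}. See also \cite{RGB89,GT98}. The rigorous theory of Kozlov and Ziglin \cite{Koz96,Zig82} runs in a different direction. It deduces the absence of first integrals from branching, which is detected near an integrable system or along an explicit solution. Even for the Lorenz equations, Viswanath and \c{S}ahuto\u{g}lu \cite{VS10} describe the connection between singularities and chaos as unclear.

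We establish such a connection for all entire vector fields. We do not analyze any individual singularity, and we do not assume that solutions are single-valued. Instead, we compare entropy with the potential theory of the complex orbits.

\subsection{ODE setting}\label{Set}

Let $f=(f_1,\ldots,f_N):\C^N\to\C^N$ be entire, and let $\Phi^t$ denote the local flow of
\begin{equation}\label{ode}
\dot w=f(w)\,.
\end{equation}
For complex $t$, the symbol $\Phi^t$ refers to continuation along the segment from $0$ to $t$. The complex orbit through any point $x$ with $f(x)\ne0$ is a connected, noncompact Riemann surface $L_x$, injectively immersed in $\{f\neq0\}$. We call $L_x$ the \emph{leaf} of $x$. Time provides local coordinates on it.

Throughout, $K\subset\C^N$ is a compact set which is invariant in \emph{real} time, and $\mu$ is an ergodic invariant probability measure on $K$ which is not concentrated at an equilibrium. We write $h(\mu)$ for the entropy of $\Phi^1$. We call \eqref{ode} \emph{chaotic} if $\Phi^1$ has positive topological entropy on some $K$. By the variational principle, this means $h(\mu)>0$ for some $\mu$. The \emph{real case}, where $f(\R^N)\subseteq\R^N$ and $K\subset\R^N$, is our main interest but is not required.

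Holomorphic vector fields on Stein manifolds are included, because such a manifold embeds into some $\C^N$ as a closed submanifold, and the vector field extends. This covers rational vector fields off their poles, for example.

A Riemann surface is \emph{transient} if it carries a Green function or, equivalently, a nonconstant positive superharmonic function. Otherwise it is \emph{recurrent}, and Brownian motion visits every nonempty open subset almost surely. These notions are finer than the type of the universal cover. Finitely punctured spheres are recurrent, and so is the complement of any closed set $S\subset\C$ of logarithmic capacity zero. Closed countable sets have capacity zero.

\subsection{Entropy and Green drift}\label{DriftRes}

Fix a bounded open neighborhood $U$ of $K$. Choose $\sigma>0$ so small that $\Phi^t(x)$ exists, is uniformly bounded, and satisfies $|f(\Phi^tx)-f(x)|\le\frac12|f(x)|$, for $x\in U$ and $|t|\le5\sigma$. For $f(x)\neq0$ and $r\le5\sigma$, the \emph{time disks}
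\[
D_r(x):=\{\Phi^t(x):\ |t|<r\}\subset L_x
\]
are then embedded. For $x\in K$ with $f(x)\ne0$, and real $T\geq0$, let
\begin{equation}\label{pT}
p_T(x):=\text{probability that Brownian motion on $L_x$ from $x$ ever hits }D_\sigma(\Phi^Tx)\,.
\end{equation}
This harmonic measure only involves the complex structure of the leaf. We define the \emph{Green drift}
\begin{equation}\label{drift}
\ell(\mu):=\lim_{T\to\infty}\ \frac1T\int\log\frac1{p_T}\,d\mu\ \in[0,\infty)\,.
\end{equation}
The limit exists by lemma \ref{chainlem}. It does not depend on $\sigma$, since a change of $\sigma$ only changes $p_T$ by a bounded factor. The definition is modeled on the Green speed of random walks \cite{BHM08}.

If almost all leaves are recurrent, then $p_T=1$ and $\ell(\mu)=0$. If almost all solutions are holomorphic in a strip $|\Im t|<a$, possibly off closed sets of capacity zero, then Brownian motion in that strip gives $p_T\ge c\exp(-\pi T/(2a))$, and hence
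\begin{equation}\label{strip}
\ell(\mu)\le\pi/(2a)\,.
\end{equation}

\begin{thm}\label{Entthm}
Let $k$ count the positive Lyapunov exponents of $\mu$, with complex multiplicity. Then the following two statements hold.
\begin{enumerate}[(i)]
\item Entropy and Green drift satisfy
\begin{equation}\label{main}
h(\mu)\ \le\ 2k\,\ell(\mu)\,.
\end{equation}
\item In the real case, assume $h(\mu)$ equals the sum of the positive Lyapunov exponents, as it does for Sinai-Ruelle-Bowen measures. Then the largest Lyapunov exponent satisfies $\lambda_{\max}\le2\,\ell(\mu)$.
\end{enumerate}
\end{thm}

In the real case, $k$ is the usual number of positive exponents in $\R^N$.

\subsection{Transience and infinite branching}\label{BranchRes}

The chaotic set $K$ may be a tiny horseshoe. Nevertheless, its presence affects almost every complex orbit. Recall that a set is \emph{pluripolar} if it is contained, locally, in the $-\infty$ locus of a plurisubharmonic function $\not\equiv-\infty$. Pluripolar subsets of $\C^N$ have Lebesgue measure zero, and they intersect $\R^N$ in sets of $N$-dimensional Lebesgue measure zero.

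\begin{thm}\label{Transthm}
Assume $h(\mu)>0$. Then the leaf $L_x$ is transient
\begin{enumerate}[(i)]
\item for $\mu$-almost every $x$, and
\item for every $x\in\C^N$ outside a pluripolar set.
\end{enumerate}
In (ii) we may replace $\C^N$ by any connected closed complex submanifold $X\supseteq K$ to which $f$ is tangent.
\end{thm}

To translate this into a statement on singularities, consider the germ at $t=0$ of the solution with $w(0)=x$. Let $\mathcal R$ be the Riemann surface of all holomorphic germs which arise from it by analytic continuation, with time projection $\mathbf q:\mathcal R\to\C$. The \emph{number of sheets} is $m:=\sup_t\#\mathbf q^{-1}(t)$. For finite $m$, the \emph{singular times} form the closed set
\begin{equation}\label{S}
S:=\{t\in\C:\ \#\mathbf q^{-1}(t)<m\}\,.
\end{equation}
It comprises poles, branch points, essential singularities, natural boundaries, and any regions which some branch fails to reach.

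\begin{thm}\label{Branchthm}
Assume \eqref{ode} is chaotic. Then the solution through $x$
\begin{center}
has infinitely many sheets, or else its singular times have positive capacity,
\end{center}
for every $x$ outside a pluripolar set, and in particular for Lebesgue almost every $x\in\R^N$. The same holds for $\mu$-almost every $x$, whenever $h(\mu)>0$.

For these $x$, the dichotomy also holds for every other parametrization of the orbit, i.e. for every nonconstant holomorphic germ $(\C,0)\to L_x\subset\C^N$.
\end{thm}

Read backwards, the theorem is a criterion for the absence of chaos. Suppose that a set of real initial conditions of positive measure gives rise to finitely many-valued solutions with only countably many singular times. The singularities may be of any type, and each solution may use its own time variable. Then entropy vanishes on every compact invariant set, real or complex.

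Read forwards, it applies to the Lorenz equations with their classical parameters \cite{Tuc02}, and to any entire vector field with a transverse homoclinic orbit to a hyperbolic periodic orbit, however small the splitting angle. It also applies to real entire vector fields on $\R^3$ with a Shilnikov loop, i.e. a homoclinic orbit to a saddle-focus with eigenvalues $\lambda,\nu,\bar\nu$ such that $0<-\Re\nu<\lambda$. Indeed, such loops are accompanied by horseshoes \cite{SSTC01}.

\subsection{A quadratic example}\label{ExRes}

The quadratic ODE $\dot w=w^2-1$ of \cite{Fie24} is the restriction to the first axis of the system
\begin{equation}\label{rama}
\begin{aligned}
\dot w_1&=w_1^2-1-w_2\,,\\
\dot w_2&=4\,(w_1w_2-w_3)\,,\\
\dot w_3&=6\,(w_1w_3-w_2^2)\,.
\end{aligned}
\end{equation}
Up to scaling and the constant term, these are Ramanujan's equations for Eisenstein series. They mark the limits of our results.

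\begin{thm}\label{Sharpthm}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item System \eqref{rama} on $\C^3$ possesses a compactly supported ergodic measure $\mu$ with $k=1$, $\ell(\mu)\le2$, and $h(\mu)>2-\eps$. All solutions in its support have a single sheet, with natural boundaries at $|\Im t|=\pi/4$.
\item There exists an entire vector field with a compact invariant set $K$ of positive entropy, such that all solutions in $K$ have a single sheet, and singular times of Hausdorff dimension less than $\eps$.
\end{enumerate}
\end{thm}

\subsection{Outline}\label{Out}

The idea for theorem \ref{Entthm} is the following. We cut the leaves off at a large sphere. By a theorem of Yamaguchi, the negative Robin constant $v$ of the remaining surface is a locally bounded plurisubharmonic function of the initial condition. We study $v$ on an unstable manifold. Brownian motion can follow the real orbit up to time $T$, touch the sphere, and return, with probability about $e^{-2\ell T}$. Strict pseudoconvexity of the sphere therefore contributes to $dd^cv$ with that weight. Each of about $e^{hT}$ distinguishable orbit segments then contributes $e^{-2k\ell T}$ to the Monge-Amp\`ere mass of $v$. The total mass is finite, and \eqref{main} follows.

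Section \ref{Hit} collects properties of hitting probabilities. Section \ref{Rob} contains the central estimate of $dd^cv$. We prove theorem \ref{Entthm} in section \ref{EntPf}, theorems \ref{Transthm} and \ref{Branchthm} in section \ref{TransPf}, and theorem \ref{Sharpthm} in section \ref{SharpPf}. Section \ref{Dis} discusses related work and open questions. The published results which we use are stated in appendix section \ref{Apx}, as (A)--(E).

The study of leaves through Stein families of Riemann surfaces is due to Ilyashenko, Nishino, Yamaguchi, and Suzuki; see \cite{Yam76,Suz78} and the survey \cite{Bru10}. Our passage from (i) to (ii) in theorem \ref{Transthm} follows their arguments. Counting orbits by Lelong's volume bound is an idea of Gromov \cite{Gro03}.

\section{Hitting probabilities on leaves}\label{Hit}

Let $R$ be so large that the ball $\mathbb B_R=\{|w|<R\}$ contains the closures of all time disks $D_{5\sigma}(x)$, $x\in U$. Consider the open sets
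\[
U_T:=\{x:\ f(x)\ne0,\ \Phi^r(x)\in U\text{ for }0\le r\le T\}\,.
\]
For $x\in U_T$, let $p_T^R(x)$ be the probability that Brownian motion on $L_x$ from $x$ hits $D_\sigma(\Phi^Tx)$ \emph{before leaving} $\mathbb B_R$. Then $p_T^R\nearrow p_T$ for $R\nearrow\infty$.

\begin{lem}\label{chainlem}
There is an absolute constant $0<c_0<1$ such that
\begin{equation}\label{chain}
p^R_{T+T'}(x)\ \ge\ c_0\,p_T^R(x)\,p^R_{T'}(\Phi^Tx)\,,\qquad\text{for }x\in U_{T+T'}\,.
\end{equation}
Moreover $p_T^R\ge c_0^{\,T/\sigma}$ on $U_T$.
\end{lem}

\begin{proof}
Let $y=\Phi^Tx$ and $D'=D_\sigma(\Phi^{T'}y)$. Let $u(q)$ denote the probability of hitting $D'$ from $q$ within $\mathbb B_R$. By the strong Markov property, it suffices to show $u\ge c_0u(y)$ on the closure of $D_\sigma(y)$.

If $D'$ does not meet $D_{2\sigma}(y)$, then $u$ is harmonic there, and Harnack's inequality applies. Otherwise $D'$ is a disk of radius $\sigma$ inside $D_{4\sigma}(y)$, in the time coordinate. It is then hit within $D_{5\sigma}(y)$ with a probability bounded below by an absolute constant. This proves \eqref{chain}. The last claim follows by iteration, because $p_T^R=1$ for $T<\sigma$.
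\end{proof}

The functions $p_T^R$ and $p_T$ are Borel, by the next lemma. Hence
\begin{equation}\label{aT}
\alpha(T):=\int\log\frac1{c_0\,p_T}\,d\mu
\end{equation}
is positive, subadditive, and locally bounded. Therefore $\ell(\mu)=\lim\alpha(T)/T$ exists.

We cannot expect $p_T^R$ to be lower semicontinuous. A loop in $L_x$ may fail to close up in neighboring leaves, which makes hitting less likely there. However, closing up is an analytic condition. By a \emph{local analytic set} $A$ we mean a closed analytic subset of some open set $\widehat A$.

\begin{lem}\label{lsclem}
There exists a countable family $\mathcal A$ of local analytic subsets of $\C^N$ with the following property. If $x\in U_T$ and $p_T^R(x)>p$, then some $A\in\mathcal A$ satisfies $x\in A\subseteq U_T$, and $p_T^R>p$ on $A$.
\end{lem}

\begin{proof}
Fix a countable base of $\{f\ne0\}$ which consists of flow boxes $\mathcal B$. These are polydisks in coordinates $(\xi,\zeta)\in\C^{N-1}\times\C$ such that $f=\partial_\zeta$. The sets $\xi=\mathrm{const}$ are called plaques. For each box, and each composition $\Psi=\Phi^{t_j}\circ\ldots\circ\Phi^{t_1}$ with $t_1,\ldots,t_j\in\mathbb Q+\mi\mathbb Q$, consider the local analytic set
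\begin{equation}\label{fix}
\{y\in\mathcal B:\ \Psi(y)\text{ is defined},\ \Psi(y)\in\mathcal B,\ \xi(\Psi y)=\xi(y)\}\,.
\end{equation}
Let $\mathcal A$ consist of all finite intersections of such sets and of rational balls. The holonomy germ of any loop in a leaf is represented by some $\Psi$, since the corresponding time path can be approximated by rational polygons.

Now let $p_T^R(x)>p$. By exhaustion, there are a smoothly bounded domain $V\Subset L_x\cap\mathbb B_R$ and $\sigma'<\sigma$ such that Brownian motion from $x$ hits $D_{\sigma'}(\Phi^Tx)$ before leaving $V$, with probability exceeding $p$. We may assume $\Phi^t(x)\in V$ for all $t$ in $J:=[0,T]\cup\{|t-T|\le\sigma\}$.

Since $L_x$ is an open Riemann surface on which $f$ has no zeros, there is a holomorphic family of linear forms $\beta_q$, $q\in L_x$, with $\beta_q(f(q))=1$. The hyperplanes $q+\ker\beta_q$ are transverse to the leaf. Cut $\overline V$ along finitely many arcs which avoid $x$, to make it simply connected. For $y$ near $x$, we lift the cut surface along these hyperplanes into $L_y$, starting in the plaque of $y$. The lift is holomorphic, and tends to the inclusion uniformly as $y\to x$. It matches across a cut if the holonomy of the loop dual to that cut fixes the plaque of $y$. These are finitely many conditions of the form \eqref{fix}, all satisfied by $x$.

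For $y$ near $x$ which satisfy these conditions, we obtain holomorphic immersions $\iota_y:V\to L_y\cap\mathbb B_R$. For $y\to x$ we have $y=\iota_y(x')$ with $x'\to x$, and $\iota_y(\Phi^tx)=\Phi^{t+o(1)}(y)$ uniformly on $J$. In particular, $\iota_y$ maps $D_{\sigma'}(\Phi^Tx)$ into $D_\sigma(\Phi^Ty)$. The hitting probability in $V$ is continuous in the starting point $x'$, and holomorphic maps preserve Brownian paths. Hence $p_T^R(y)>p$. Intersecting with a small rational ball proves the lemma.
\end{proof}

\section{Variation of Robin constants}\label{Rob}

\subsection{A Stein family of leaves}\label{Fam}

Let $Z\subset\C^N$ be a locally closed complex submanifold, biholomorphic to a ball, on which $f_1\ne0$. We use the increment $\tau$ of the first coordinate as a new time, and solve
\begin{equation}\label{tau}
\partial_\tau\bw=f(\bw)/f_1(\bw)\,,\qquad\bw(z,0)=z\in Z\,.
\end{equation}
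Let $\cE$ be the Riemann domain of existence of the pair $(\bw,1/f_1(\bw))$ over $Z\times\C$. Its points are the germs, in the variables $(z,\tau)$, which arise by analytic continuation. By (A), $\cE$ is a Stein manifold. The map $\bw:\cE\to\{f_1\neq0\}$ is holomorphic and solves the ODE \eqref{tau} everywhere.

Let $\cE_z$ be the connected component of the fiber over $z$ which contains the initial germ at $\tau=0$. Let $L_z':=L_z\setminus\{f_1=0\}$. This connected surface differs from $L_z$ by a discrete set. Discrete sets affect neither Green functions nor hitting probabilities, and we will ignore them in such contexts.

We call a subset of $Z$ \emph{thin} if it is contained in a countable union of local analytic subsets of $Z$ of positive codimension. Thin sets are pluripolar.

\begin{lem}\label{fiberlem}
For every $z\in Z$, the map $\bw:\cE_z\to L'_z$ is locally biholomorphic and surjective. For $z$ outside a thin set, it is biholomorphic.
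\end{lem}

\begin{proof}
On both surfaces, $\tau=w_1-z_1$ is a local coordinate. Solutions of \eqref{tau} depend holomorphically on $z$, along any path in $L_z'$. Such paths therefore lift to $\cE_z$, which proves surjectivity.

Suppose two distinct points of $\cE_z$ have the same image. Then they lie over the same $(z,\tau)$, and are represented by distinct branches $\bw',\bw''$ on a common rational polydisk $P\times P'\ni(z,\tau)$. Let $\tau_0$ be the center of the disk $P'$. By ODE uniqueness, $z$ lies in the set $\{\bw'(\cdot,\tau_0)=\bw''(\cdot,\tau_0)\}$, and this analytic set is not all of $P$. Since $\cE$ is second countable, there are only countably many such pairs of branches.
\end{proof}

Now assume $Z\subset U$. Let $G_z$ be the component of $\cE_z\cap\{|\bw|<R\}$ which contains the initial germ. Its Green function $g$ with pole at that germ defines the \emph{Robin constant} $\kappa$ by $g=-\log|\tau|+\kappa(G_z)+o(1)$. Put
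\begin{equation}\label{v}
v(z):=-\kappa(G_z)\,.
\end{equation}
By (A) and (B), the function $v$ is plurisubharmonic. Since $|\tau|<2R$ on $G_z$, we have $g\le\log(2R/|\tau|)$, and hence $v\ge-\log(2R)$. Thus $v$ is \emph{locally bounded}.

\subsection{Strict plurisubharmonicity}\label{Strict}

The function $v$ does not involve any time horizon $T$. The next lemma bounds its Levi form from below, for all $T$ at once.

\begin{lem}\label{keylem}
Fix $R$, and $x_*\in K$ with $f(x_*)\ne0$. There exist a neighborhood $U_*\subset U$ of $x_*$, a holomorphic submersion $\Pi:U_*\to\C^{N-1}$ with $\ker d\Pi=\C f$, and a constant $c_*>0$ with the following property.

Let $Z$ and $v$ be as above, and let $T,p>0$. Let $O\subseteq Z\cap U_T$ be open in $Z$, with $\Phi^T(O)\subseteq U_*$ and $p_T^R\ge p$ on $O$. Then
\begin{equation}\label{key}
v-c_*\,p^2\,|\Pi\circ\Phi^T|^2\quad\text{is plurisubharmonic on }O\,.
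\end{equation}
\end{lem}

\begin{proof}
Abbreviate $\psi(w):=|w|^2-R^2$. Constants $c>0$ may change from line to line, but do not depend on $Z,O,T,p$.

\emph{Step 1: a boundary point.}
Let $|t|<\varrho$ be the largest disk on which the solution through $x_*$ exists and remains in $\mathbb B_R$. By Liouville's theorem, $\varrho$ is finite. The solution extends to a slightly larger disk, and reaches $\psi=0$ at some time $|t_*|=\varrho$. The subharmonic function $t\mapsto\psi(\Phi^tx_*)$ has nonzero gradient at $t_*$, by Hopf's lemma.

Choose a bounded flow box $\mathcal B$ with coordinates $(\xi,\zeta)$, $|\xi|<1$, centered at $\Phi^{t_*}(x_*)$. Define $\Pi:=\xi\circ\Phi^{t_*}$ near $x_*$. Fix a smooth cut-off $0\le\chi\le1$ with compact support in $\mathcal B$ and $\chi=1$ near the center. Since $\psi$ is strictly plurisubharmonic, we can fix $b>0$ such that
\begin{equation}\label{pert}
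\psi-b\,\chi\,|\xi-\xi_0|^2\quad\text{is plurisubharmonic on $\mathcal B$, for all }|\xi_0|\le1\,.
\end{equation}

Next fix small $r>0$, and consider $|\xi|$ much smaller still. In the plaque of $\xi$ we have $\chi=1$ for $|\zeta|\le r$. The set
\[
H_\xi:=\{|\zeta|<r:\ \psi(\xi,\zeta)<0\}
\]
is a domain bounded by a circular arc and a nearly straight smooth arc. Let $I_\xi$ be the part $|\zeta|\le r/2$ of the latter. Each $q\in I_\xi$ lies on the boundary of a disk $\Delta_q\subset H_\xi$ of fixed radius $r_1<r/8$. Let $\Delta'_q$ be the closed concentric disk of radius $r_1/2$. For a small enough neighborhood $U_*$, all $y\in U_*$, $\xi=\Pi(y)$, and all $q\in I_\xi$, Brownian motion on $L_y$ has two properties.
\begin{enumerate}[(a)]
\item From the closure of $D_\sigma(y)$, it hits $\Delta'_q$ within $\mathbb B_R$ with probability at least $c$.
\item From $\Delta'_q$, it leaves $H_\xi$ through $I_\xi$ with probability at least $c$.
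\end{enumerate}
Both follow by compactness. For (a), note that the union of $\{|t|<\varrho\}$ and $t_*+H_0$ is a connected open set of times for which $\Phi^t(x_*)\in\mathbb B_R$. On any compact subset, this persists for $y$ near $x_*$.

\emph{Step 2: a second Stein domain.}
Write $\xi(z):=\Pi(\Phi^Tz)$ for $z\in O$. Fix any $z_0\in O$, put $\xi_0:=\xi(z_0)$, and restrict $\cE$ to a small ball $Z_0\subseteq O$ around $z_0$. Let $\mathcal C\subseteq\bw^{-1}(\mathcal B)$ be the set of points near which
\begin{equation}\label{sheet}
\xi\circ\bw=\xi(z)
\end{equation}
holds identically. By the identity theorem, $\mathcal C$ is a union of connected components of $\bw^{-1}(\mathcal B)$. Define
\[
\widetilde\psi:=\big(\psi-b\,\chi\,|\xi-\xi_0|^2\big)\circ\bw\quad\text{on }\mathcal C\,,\qquad\widetilde\psi:=\psi\circ\bw\quad\text{elsewhere}.
\]
This function is smooth and, by \eqref{pert}, plurisubharmonic. Let $\widetilde G_z\supseteq G_z$ be the component of $\cE_z\cap\{\widetilde\psi<0\}$ through the initial germ. As before, $\widetilde v(z):=-\kappa(\widetilde G_z)$ is finite and plurisubharmonic on $Z_0$. By \eqref{sheet}, the perturbation vanishes over $z_0$. Therefore
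\begin{equation}\label{touch}
\widetilde v(z_0)=v(z_0)\,.
\end{equation}

Locally on $\bw^{-1}(\mathcal B)$, the function $\xi\circ\bw$ depends on $z$ alone. Outside $\mathcal C$, equation \eqref{sheet} therefore has solutions only over a thin set of $z$. We exclude this set, and the thin set of lemma \ref{fiberlem}. For the remaining $z\in Z_0$, we may view $G_z\subseteq\widetilde G_z$ as domains in the leaf $L_z$. The whole plaque of $\xi(z)$ then belongs to $\mathcal C$. For $|\zeta|\le r$, the function $\widetilde\psi$ on that plaque equals $\psi-\vartheta$, where
\[
\vartheta:=b\,|\xi(z)-\xi_0|^2\,.
\]
We may assume $\vartheta$ to be small, by our choice of $Z_0$.

\emph{Step 3: comparison of Green functions.}
For these $z$, let $g\le\widetilde g$ be the Green functions of $G_z$ and $\widetilde G_z$. We repeatedly use that a nonnegative superharmonic function, at any point, is at least its infimum on a set times the probability of hitting that set.

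Let $q\in I:=I_{\xi(z)}$. By assumption and by (a), Brownian motion from $z$ hits $\Delta'_q$ within $G_z$ with probability at least $cp$. In particular $H_{\xi(z)}\subset G_z$. On $\Delta_q'\times\Delta_q'$ we have $g\ge c$, by comparison with the Green function of $\Delta_q$. Symmetry of $g$ now yields
\begin{equation}\label{out}
\widetilde g(q',z)\ \ge\ g(q',z)=g(z,q')\ \ge\ cp\,,\qquad\text{for }q'\in\Delta'_q\,.
\end{equation}
Since $\psi$ is Lipschitz, the concentric enlargement of $\Delta_q$ to radius $r_1+c\vartheta$ is contained in $\widetilde G_z$. On the annulus between that circle and $\partial\Delta_q'$, we compare $\widetilde g(\cdot,z)$ with a radial harmonic function. This gives $\widetilde g(q,z)\ge cp\vartheta$, for all $q\in I$.

The difference $u:=\widetilde g(\cdot,z)-g(\cdot,z)$ is nonnegative and harmonic on $G_z$, including the pole. Because $g(\cdot,z)$ vanishes at the smooth boundary arc $I$, the boundary values of $u$ on $I$ are at least $cp\vartheta$. By (b), $u\ge cp\vartheta$ on $\Delta'_q$. Hitting $\Delta'_q$ from $z$ a second time, we conclude $u(z)\ge cp^2\vartheta$. But $u(z)=v(z)-\widetilde v(z)$. With $c_*:=cb$ we have shown
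\begin{equation}\label{below}
\widetilde v(z)+c_*\,p^2\,|\xi(z)-\xi_0|^2\ \le\ v(z)\,,
\end{equation}
for almost every $z\in Z_0$. Both sides are plurisubharmonic. Hence \eqref{below} holds for all $z\in Z_0$.

\emph{Step 4: conclusion.}
By \eqref{touch} and \eqref{below}, the plurisubharmonic function $\widetilde v$ touches $v-c_*p^2|\xi(\cdot)-\xi_0|^2$ from below at $z_0$. The latter function therefore satisfies the sub-mean value inequality on all small circles around $z_0$ in complex lines. So does $v-c_*p^2|\xi(\cdot)|^2$, which differs from it by a pluriharmonic function. Since $z_0\in O$ was arbitrary and $v$ is upper semicontinuous, this proves \eqref{key}.
\end{proof}

\section{Proof of the entropy inequality}\label{EntPf}

By ergodicity, some component of $f$, say $f_1$, does not vanish identically on almost any orbit. Its zeros on such orbits are discrete. Hence $f_1\ne0$ holds $\mu$-almost everywhere.

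For all but countably many times $T>0$, the map $F:=\Phi^T$ is ergodic with respect to $\mu$; see \cite{PS71}. Fix such a $T$. After multiplication of $f$ by a smooth real cut-off which equals $1$ near $\overline U$, we may view $F$ as a diffeomorphism of the $2N$-sphere. The cut-off does not change $F^j$ on $U_{jT}$, and leaves will always refer to the original $f$. We use the unstable manifolds $W^i$, their complex dimensions $k_i$, and the partial entropies $h_i$ of $F$, as recalled in (D) and (E).

\begin{lem}\label{partlem}
For each $i$, and with $\alpha:=\alpha(T)$ as in \eqref{aT}, we have $h_i\le2k_i\,\alpha$.
\end{lem}

\begin{proof}
Fix $\eta>0$.

\emph{Step 1: choice of constants.}
By lemma \ref{chainlem} and dominated convergence, we can choose $R$ such that $\int\log(1/(c_0p_T^R))\,d\mu<\alpha+\eta$. Enumerate the family $\mathcal A$ of lemma \ref{lsclem}. For $x\in K$ with $f(x)\ne0$, let $A(x)$ be the first member such that $x\in A(x)\subseteq U_T$ and
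\begin{equation}\label{Ax}
p_T^R\ \ge\ e^{-\eta}\,p_T^R(x)\quad\text{on }A(x)\,.
\end{equation}
Let $K_\rho$ be the Borel set of those $x$ for which the open set $\widehat{A}(x)$ contains the $\rho$-ball around $x$. Then $\mu(K_\rho)\to1$ for $\rho\searrow0$. Define the bounded function
\[
\varphi:=\eta+\log\frac1{c_0p_T^R}\quad\text{on }K_\rho\,,\qquad\varphi:=\sup_{U_T}\,\log\frac1{c_0p_T^R}\quad\text{on }K\setminus K_\rho\,.
\]
We fix $\rho>0$ so small that three conditions hold. First, $\int\varphi\,d\mu<\alpha+2\eta$. Second, orbits which start within distance $\rho$ of $K$ remain in $U$ up to time $T$. Third, the dynamical balls $V^i$ of (E) satisfy
\begin{equation}\label{decay}
\liminf_{n\to\infty}\,-\tfrac1n\log\mu^i_x\big(V^i(x,n,\rho)\big)>h_i-\eta\,,
\end{equation}
for a set of $x$ of positive measure.

Almost everywhere, $f(x)$ is not tangent to $W^i(x)$. Indeed $DF^{-n}(x)f(x)=f(F^{-n}x)$ does not tend to zero, by Poincar\'e recurrence. Choose a set $\Lambda$ as in (D) which consists of such points, and $x_*$ in the support of $\mu|_\Lambda$. Lemma \ref{keylem} provides $U_*,\Pi,c_*$. Let $\Lambda_*$ be a small neighborhood of $x_*$ in $\Lambda$, and fix small $\eps>0$. By (D), we may assume the following, for all $y\in\Lambda_*$ and some $c>0$.
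\begin{enumerate}[(a)]
\item The intrinsic ball $W^i_{2\eps}(y)$ lies in $U_*$, and $|d\Pi\,e|\ge c|e|$ for all its tangent vectors $e$.
\item On $W^i_{2\eps}(y)$, intrinsic distances are less than twice the Euclidean distances.
\item $d^i(F^{-j}y',F^{-j}y)<\rho$ holds for all $y'\in W^i_{2\eps}(y)$ and $j\ge0$.
\end{enumerate}

\emph{Step 2: a base manifold of minimal dimension.}
Consider the points $x\in K$ which satisfy \eqref{decay} and $f_1(x)\neq0$, which visit $\Lambda_*$ infinitely often under $F$, and whose Birkhoff averages of $\varphi$ converge to $\int\varphi\,d\mu$. They form a set of positive measure. Hence we can fix one conditional measure $\nu$, on one manifold $W^i$, and a set $Y\subset W^i$ of such points with $\nu(Y)>0$ and $\mu_x^i=\nu$ for $x\in Y$.

By (D), the set $Y$ is covered by countably many open pieces of $W^i$ which are complex submanifolds of $U$, of dimension $k_i$. Among all locally closed complex submanifolds $Z$ of these pieces with $\nu(Z\cap Y)>0$, choose one of \emph{minimal dimension} $d\le k_i$. If $d=0$, then $\nu$ has an atom in $Y$, and \eqref{decay} gives $h_i<\eta$. This is stronger than our final estimate \eqref{final}. We therefore assume $d\ge1$.

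Shrinking $Z$ and $Y$, we may assume that $Z$ is biholomorphic to a ball, that $f_1\ne0$ on $Z$, and that $Y\Subset Z'\Subset Z$ for some open $Z'\subset Z$. Let $v$ be the function \eqref{v} on $Z$.

For $A\in\mathcal A$ and $j\ge0$, consider any connected component of the open subset
\begin{equation}\label{comp}
Z\cap U_{jT}\cap F^{-j}(\widehat A)
\end{equation}
of $Z$. The condition $F^jz\in A$ either holds on the whole component, or defines an analytic subset of dimension less than $d$. Such a subset is a countable union of submanifolds. By minimality of $d$, it meets $Y$ in a $\nu$-null set. We remove these countably many null sets from $Y$. Then
\begin{equation}\label{rigid}
x\in Y,\ F^jx\in A\quad\Longrightarrow\quad F^j\text{ maps the component of $x$ in \eqref{comp} into }A\,.
\end{equation}

\emph{Step 3: many disjoint cells.}
Let $Y_n$ consist of those $x\in Y$ for which
\[
F^nx\in\Lambda_*\,,\qquad\sum_{j<n}\varphi(F^jx)\le n(\alpha+2\eta)\,,\qquad\nu\big(V^i(x,n,\rho)\big)\le e^{-n(h_i-\eta)}\,.
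\]
Every $x\in Y$ belongs to infinitely many $Y_n$. By the Borel-Cantelli lemma, $\nu(Y_n)\ge n^{-2}$ for infinitely many $n$. Consider such $n$, large.

Choose a maximal subset $E_n\subseteq Y_n$ such that the balls $W^i_\eps(F^nx)$, $x\in E_n$, are disjoint. The balls of twice that radius cover $F^n(Y_n)$. By (c), the sets $V^i(x,n,\rho)$, $x\in E_n$, therefore cover $Y_n$. Hence
\begin{equation}\label{count}
\#E_n\ \ge\ n^{-2}e^{n(h_i-\eta)}\,.
\end{equation}
For $x\in E_n$, let the \emph{cell} $O_x$ be the connected component of $x$ in $Z\cap F^{-n}(W^i_\eps(F^nx))$. The cells are disjoint and open in $Z$. By (D), the intrinsic diameter of $F^{-n}(W^i_\eps(F^nx))$ tends to zero, uniformly in $x$. For large $n$, therefore, $O_x\subseteq Z'$, and $F^n(O_x)$ is a closed $d$-dimensional submanifold of $W^i_\eps(F^nx)$ through its center. By (b), its intersection with the Euclidean $\eps/2$-ball around $F^nx$ is closed in that ball. Lelong's bound (C) implies
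\begin{equation}\label{vol}
\int_{O_x}\big(dd^c|F^n|^2\big)^d\ \ge\ c\,.
\end{equation}
Here and below, $c>0$ is independent of $n$ and $x$.

\emph{Step 4: hitting probabilities on a cell.}
Let $z\in O_x$ and $0\le j<n$. By (c), we have $|F^jz-F^jx|<\rho$. In particular $O_x\subseteq U_{nT}$. Suppose $F^jx\in K_\rho$, and let $A=A(F^jx)$. Then the connected set $O_x$ is contained in \eqref{comp}, and \eqref{rigid} implies $F^jz\in A$. By \eqref{Ax},
\[
c_0\,p_T^R(F^jz)\ \ge\ \exp\big(-\varphi(F^jx)\big)\,.
\]
For $F^jx\notin K_\rho$, this inequality holds by definition of $\varphi$. Multiplying over $j$, lemma \ref{chainlem} yields
\begin{equation}\label{cellp}
p^R_{nT}\ \ge\ e^{-n(\alpha+2\eta)}\qquad\text{on }O_x\,.
\end{equation}

\emph{Step 5: Monge-Amp\`ere mass.}
By \eqref{cellp}, lemma \ref{keylem} and (a),
\[
dd^cv\ \ge\ c\,e^{-2n(\alpha+2\eta)}\,dd^c|F^n|^2\qquad\text{on }O_x\,.
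\]
We take $d$-th powers according to (C), and sum over the disjoint cells. With \eqref{count} and \eqref{vol}, we obtain
\[
\infty\ >\ \int_{Z'}(dd^cv)^d\ \ge\ c\,n^{-2}\,e^{n(h_i-\eta)}\,e^{-2dn(\alpha+2\eta)}\,,
\]
for infinitely many $n$. The integral does not depend on $n$. Therefore
\begin{equation}\label{final}
h_i-\eta\ \le\ 2k_i\,(\alpha+2\eta)\,.
\end{equation}
Letting $\eta\searrow0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{Entthm}]
If $k=0$, then $h(\mu)=0$ and $\lambda_{\max}\le0$, and there is nothing to prove. Otherwise we apply lemma \ref{partlem} to the full unstable manifold. By (E), this gives $T\,h(\mu)\le2k\,\alpha(T)$. Divide by $T$, and let $T\to\infty$ through ergodic times. This proves (i).

For (ii), we first apply (E) to the real system. The entropy assumption forces $\delta_1=k_1$, the real dimension of the strongest real unstable manifolds. These manifolds are the real points of the complex ones, and $\mu$ is carried by $\R^N$. The conditional measures of the complex system therefore have the same dimension $\delta_1$. Hence $h_1=T\lambda_{\max}k_1$. Lemma \ref{partlem} gives $T\lambda_{\max}\le2\alpha(T)$, and (ii) follows as before.
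\end{proof}

\section{Proof of transience and branching}\label{TransPf}

We will use twice that a Riemann surface is transient if it admits a nonconstant holomorphic map into a transient surface. Just pull back a nonconstant positive superharmonic function.

\begin{proof}[Proof of theorem \ref{Transthm}]
Theorem \ref{Entthm} implies $\ell(\mu)>0$. Hence $p_T<1$ on a set of positive measure, for some $T$. The leaves through that set are transient. By ergodicity, almost every real-time orbit meets that set. This proves (i).

To prove (ii), choose $x_0\in K$ with transient leaf and, say, $f_1(x_0)\ne0$. The manifold $X':=X\setminus\{f_1=0\}$ is connected. We apply section \ref{Fam} to coordinate balls $Z$ which are open in $X'$. The surface $\cE_z$ arises by continuation along paths in $\{z\}\times\C$, and hence does not depend on the choice of $Z\ni z$. By (A) and (B), the function
\[
v_\infty(z):=-\kappa(\cE_z)
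\]
is plurisubharmonic on $X'$, or identically $-\infty$. It equals $-\infty$ precisely where $\cE_z$ is recurrent. By lemma \ref{fiberlem}, $\cE_{x_0}$ maps onto $L'_{x_0}$ and is therefore transient. Hence $\{v_\infty=-\infty\}$ is pluripolar. Outside this set, the hypersurface $\{f_1=0\}$, and countably many thin sets, $L_z'\cong\cE_z$ is transient. Then so is $L_z$. Countable unions of pluripolar sets are pluripolar. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{Branchthm}]
By theorem \ref{Transthm}, we may assume $L_x$ to be transient. Let $w:\mathcal R\to\C^N$ be the maximal continuation of any nonconstant holomorphic germ into $L_x$. By the identity theorem, $\dot w$ and $f(w)$ are linearly dependent everywhere, and the zeros of $f(w)$ are discrete. The complement of these zeros is connected, and $w$ maps it holomorphically into the single leaf $L_x$.

Suppose the number $m$ of sheets is finite, and the set $S$ of \eqref{S} has capacity zero. Then $\C\setminus S$ is connected and recurrent. Over $\C\setminus S$, the locally biholomorphic map $\mathbf q$ has exactly $m$ preimages everywhere, and is therefore a finite covering. Let $\mathcal R'$ be a component of this covering. Finite coverings of recurrent surfaces are recurrent. Indeed, the fiberwise minimum of a positive superharmonic function on $\mathcal R'$ is superharmonic on the base, and hence constant. The original function then attains its minimum, and is constant as well.

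After removal of a discrete set, $\mathcal R'$ is still recurrent, and maps nonconstantly into the transient leaf $L_x$. This contradiction proves the theorem.
\end{proof}

\section{Proof of sharpness}\label{SharpPf}

Both examples realize hyperbolic geodesic flows by automorphic functions. The mechanism goes back to Halphen and Chazy; see \cite{Gui07} for its geometry.

\begin{proof}[Proof of theorem \ref{Sharpthm}(i)]
Let $E_2,E_4,E_6$ be the normalized Eisenstein series on the upper half plane $\mathbb H$, and put $e_j:=(\pi\mi/6)^jE_{2j}$. Ramanujan's identities \cite{Zag08} read
\[
e_1'=e_1^2-e_2\,,\qquad e_2'=4(e_1e_2-e_3)\,,\qquad e_3'=6(e_1e_3-e_2^2)\,.
\]
For $M\in PSL_2(\R)$, the curve $\gamma(t):=M(\mi e^{2t})$ is a geodesic of speed $2$, in real time. In complex time it maps the strip $|\Im t|<\pi/4$ biholomorphically onto $\mathbb H$. Its Schwarzian derivative is $-2$. In other words, $\beta:=\ddot\gamma/(2\dot\gamma)$ satisfies $\dot\beta=\beta^2-1$. Differentiation now shows that
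\begin{equation}\label{ramasol}
w_1=e_1(\gamma)\,\dot\gamma+\beta\,,\qquad w_2=e_2(\gamma)\,\dot\gamma^2\,,\qquad w_3=e_3(\gamma)\,\dot\gamma^3
\end{equation}
solves \eqref{rama}.

The functions $e_2,e_3$ are modular of weights $4$ and $6$, and
\[
e_1\Big(\frac{a\gamma+b}{c\gamma+d}\Big)=(c\gamma+d)^2e_1(\gamma)+c\,(c\gamma+d)
\]
holds for modular substitutions. Therefore \eqref{ramasol} only depends on the class of $M$ in $PSL_2(\mathbb Z)\backslash PSL_2(\R)$. The continuous map $M\mapsto w(0)$ is injective on classes. Indeed, $w_2$ and $w_3$ are constant multiples of the Weierstrass invariants of the lattice $\dot\gamma^{-1/2}(\mathbb Z+\gamma\mathbb Z)$, and these invariants determine the lattice. Each compact invariant set of the modular geodesic flow is thus conjugate to a compact invariant set of \eqref{rama}.

The geodesics whose continued fraction digits are bounded by $n$ form such a set. By the standard coding \cite{Ser85} and Bowen's dimension formula, its entropy at unit speed is the Hausdorff dimension of the set of real numbers with digits bounded by $n$. That dimension tends to $1$ for $n\to\infty$; see \cite{Jar28}. At speed $2$, the variational principle provides ergodic measures with $h(\mu)>\max\{0,2-\eps\}$. They have one zero exponent, and by Ruelle's inequality at least one exponent of either sign. Hence $k=1$. Estimate \eqref{strip} with $a=\pi/4$ gives $\ell(\mu)\le2$.

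Finally, $w_2^3/(w_2^3-w_3^2)$ is Klein's modular function of $\gamma(t)$. The boundary of the strip is therefore a natural boundary.
\end{proof}

\begin{proof}[Proof of theorem \ref{Sharpthm}(ii)]
Let $\Gamma\subset PSL_2(\R)$ be a Schottky group of rank two whose limit set $\mathcal L$ has dimension $0<\delta<\min\{\eps,1\}$. Fix $b\in\R\setminus\mathcal L$, and let $\Omega:=\widehat\C\setminus(\mathcal L\cup\Gamma b)$. Then $\Sigma:=\Gamma\backslash\Omega$ is a compact Riemann surface with one puncture. Consider
\[
X:=\Gamma\backslash\{M\in PSL_2(\C):\ M(\mi)\in\Omega\}\,.
\]
M\"obius maps are determined by their 2-jets at $\mi$. Hence $X$ is the bundle of nondegenerate 2-jets of maps $(\C,\mi)\to\Sigma$. The open surface $\Sigma$ carries a holomorphic 1-form without zeros. The first two Taylor coefficients of its pull-back identify $X$ with the Stein manifold $\Sigma\times\C^*\times\C$.

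We embed $X$ into some $\C^N$ as a closed submanifold. The generator of the local flow $M\mapsto M(e^{2t}\,\cdot\,)$ on $X$ extends to an entire vector field. The solution through $M$ is single-valued and holomorphic off the closed set
\[
S=\{t:\ M(\mi e^{2t})\in\mathcal L\cup\Gamma b\}\,,
\]
which has dimension $\delta<1$ and hence does not disconnect any disk. The solution is unbounded near every point of $S$, because $\Gamma b$ projects to the puncture and accumulates on all of $\mathcal L$. It therefore has one sheet, with singular times $S$.

The real $M$ with $M(0),M(\infty)\in\mathcal L$ form a compact invariant set $K\subset X$. This is the nonwandering set of the geodesic flow on $\Gamma\backslash\mathbb H$. At speed $2$, its entropy is $2\delta>0$; see \cite{Sul84}.
\end{proof}

\section{Discussion}\label{Dis}

\subsection{Related bounds on chaos}

Combining theorem \ref{Entthm} with \eqref{strip} gives $h(\mu)\le k\pi/a$, and $\lambda_{\max}\le\pi/a$ for Sinai-Ruelle-Bowen measures. Bounds on chaos in terms of a strip of analyticity are familiar from quantum physics \cite{MSS16}. Parker et al.\ \cite{PCASA19} discuss classical analogues. In complex analysis, Zaffran \cite{Zaf08} has shown that the flat $(\C^*)^n$-bundle over the annulus $\{|\Im t|<a\}/\mathbb Z$ with monodromy $B\in GL_n(\mathbb Z)$ is Stein if and only if the spectral radii of $B^{\pm1}$ do not exceed $\exp(\pi/(2a))$. These results concern a fixed strip without singularities. The Green drift, in contrast, takes the whole leaf into account, on all sheets and beyond all singularities.

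Some assumption like our Stein setting is indispensable. Let $\Gamma$ be a cocompact lattice in $SL_2(\C)$. The diagonal flow on $\Gamma\backslash SL_2(\C)$ has positive entropy, but all its leaves are quotients of $\C$, and hence recurrent.

The recent preprints \cite{CJ26,LLZ26} derive zero entropy from real analytic Liouville integrability. Their hypothesis concerns first integrals, whereas ours concerns the solutions themselves and requires no Hamiltonian structure.

\subsection{Open questions}

We do not know the best constant in \eqref{main}. By theorem \ref{Sharpthm}, it lies between $1$ and $2$. In our proof, the factor $2$ records the outward and the return trip of Brownian motion.

Our conclusions concern almost all orbits. They do not decide the 1,000 euro question of \cite{Fie23,Fie24}, which asks for a single entire homoclinic orbit. They do show how exceptional such an orbit has to be as soon as it is accompanied by chaos: it then lies in the pluripolar set of theorem \ref{Branchthm}. For polynomial vector fields, it would be interesting to know whether that set is always contained in a countable union of proper algebraic subvarieties.

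Finally, our counting argument takes place on a finite-dimensional unstable manifold. This suggests an extension to the parabolic PDEs which motivated \cite{Fie24}. The main obstacle is that their complex orbits need not be leaves of a foliation, because the heat semiflow is confined to sectors of complex time.

\section{Appendix on quoted results}\label{Apx}

\textbf{(A) Stein domains} (Cartan-Thullen, Oka; see \cite{Hor90}, chapter 5). Let $Z$ be a complex ball. The unramified Riemann domain of existence over $Z\times\C$ of a holomorphic germ with values in $\C^n$ is a Stein manifold. Open sublevel sets of continuous plurisubharmonic functions on Stein manifolds are Stein.

\textbf{(B) Yamaguchi's theorem} \cite{Yam76,Yam81}. Let $\mathcal G$ be an unramified Stein Riemann domain over $Z\times\C$, with a holomorphic section over $Z\times\{0\}$. Let $G_z$ be the component through that section of the fiber over $z$. Let $\kappa(G_z)$ be its Robin constant at the section, in the coordinate $\tau\in\C$, with $\kappa:=+\infty$ for recurrent $G_z$. Then $-\kappa(G_z)$ is plurisubharmonic in $z$, or identically $-\infty$. The original statement is for $\dim Z=1$. The general case follows by restriction to lines. Upper semicontinuity holds because compact subsets of $G_z$ embed into nearby fibers.

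\textbf{(C) Mass and volume.} For locally bounded plurisubharmonic $v$ on a $d$-dimensional complex manifold, $(dd^cv)^d$ is a positive measure which is finite on compact sets. If $u$ is smooth and plurisubharmonic, and $dd^cv\ge dd^cu$ on an open set, then $(dd^cv)^d\ge(dd^cu)^d$ there \cite{BT76}. By Lelong's theorem \cite{Chi89}, a closed $d$-dimensional complex submanifold of a Euclidean ball of radius $r$ which passes through the center has volume at least $\pi^dr^{2d}/d!$.

\textbf{(D) Pesin manifolds} \cite{BP07}. Let $F$ be a smooth diffeomorphism of a compact manifold, with ergodic measure $\mu$ and distinct positive Lyapunov exponents $\lambda_1>\ldots>\lambda_u$. For almost every $x$, the Oseledets spaces of $\lambda_1,\ldots,\lambda_i$ span the tangent space of an immersed unstable manifold $W^i(x)$, and $F(W^i(x))=W^i(Fx)$. Let $d^i$ be its intrinsic distance, and $W^i_\eps(x)$ the open intrinsic $\eps$-ball. Any set of full measure contains a compact set $\Lambda$ of positive measure with the following properties, for suitable $C,\beta,\eps_0>0$. The balls $W^i_{\eps_0}(x)$ lie in embedded disks which depend continuously on $x\in\Lambda$ in the $C^1$ topology, and
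\[
d^i(F^{-n}y,F^{-n}x)\le Ce^{-\beta n}d^i(y,x)\,,\qquad\text{for }x\in\Lambda,\ y\in W^i_{\eps_0}(x),\ n\ge0\,.
\]
If $F$ is holomorphic near the support of $\mu$, then the Oseledets spaces are complex. For small $\eps_0$ the disks are then complex submanifolds, because the graph transform constructs them as uniform limits of holomorphic graphs. We denote their complex dimension by $k_i$.

\textbf{(E) Partial entropies} (Ledrappier-Young \cite{LY85}, section 7). In the setting of (D), let $\mu^i_x$ be the conditional measures of $\mu$ for a measurable partition subordinate to $W^i$. Put
\[
V^i(x,n,\rho):=\{y\in W^i(x):\ d^i(F^jy,F^jx)<\rho\text{ for }0\le j<n\}\,.
\]
Then
\[
h_i:=\lim_{\rho\searrow0}\ \liminf_{n\to\infty}\ -\tfrac1n\log\mu_x^i\big(V^i(x,n,\rho)\big)
\]
is constant almost everywhere, and $h_u$ is the entropy of $F$. The entropy vanishes if there is no positive exponent. The measures $\mu^i_x$ have constant pointwise dimensions $\delta_i$. With $h_0=\delta_0=0$, one has $h_i-h_{i-1}=\lambda_i(\delta_i-\delta_{i-1})$, and $\delta_i-\delta_{i-1}$ does not exceed the real multiplicity of $\lambda_i$.

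\end{document}
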